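\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathcal N}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The association schemes with the intersection numbers\\ of $\X(\PSL(2,2^f))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q=2^f\ge8$, we classify all association schemes having the intersection numbers of the group association scheme of $\PSL(2,q)$. No symmetry is assumed. Every such scheme arises by independent switchings in the $q+1$ cosets of one Borel subgroup, and there are $\exp((1+o(1))q^2\log q)$ isomorphism classes. The switching also works for odd $q$, where it settles the case $q=13$.
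\end{abstract}

\section{Introduction}
The character table of a finite group $G$ carries the same information as the intersection numbers of its group association scheme $\X(G)$ \cite{BI}. The combinatorial counterpart of finding all groups with a given character table is therefore to find all association schemes with the intersection numbers of $\X(G)$.

In several cases $\X(G)$ is the only one. This is due to Tomiyama for $\mathfrak A_5$ and $\PSL(2,7)$, and to Tomiyama and Yamazaki for $\mathfrak S_n$ with $n\ne4$; see \cite{T,TY} and \cite[Section 1]{HKK}. The first simple groups for which uniqueness fails were found by Higashitani, Kamiya and Kurihara \cite{HKK}. Let $G=\PSL(2,q)$, $q=p^f$, and $m=(q-1)/(2,q-1)$. For each unit $k$ modulo $m$, they twist the conjugacy classes by the $k$th power map inside a Borel subgroup. The resulting Schur partition $\mathcal D_{q,k}$ has the intersection numbers of $\X(G)$, and gives a new scheme if $k\not\equiv\pm1$. They ask what happens for $q=13$, whether there are further twists, and whether there are non-Cayley ones \cite[Section 8]{HKK}.

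Our main result is the complete list for every even $q\ge8$. In Section~\ref{s:con} we define \emph{switched schemes}, replacing the power map by a permutation chosen separately in each coset. Put $h=(m-1)!/2$ for odd $m$, and $h=((m/2)!)^2/m$ for even $m$.

\begin{theorem}\label{t:con}
Let $q\ge7$. Every switched scheme is an association scheme algebraically isomorphic to $\X(G)$. Unless it equals $\X(G)$, it is non-Schurian and not combinatorially isomorphic to $\X(G)$. The switched schemes form at least $h^{q+1}/(4f|G|^2)$ isomorphism classes.
\end{theorem}

\begin{theorem}\label{t:main}
Let $q=2^f\ge8$. Every association scheme algebraically isomorphic to $\X(G)$ is combinatorially isomorphic to a switched scheme.
\end{theorem}

\begin{corollary}\label{c:main}
Let $q=2^f\ge8$.
\begin{enumerate}
\item As $f\to\infty$, the number of isomorphism classes of association schemes with the intersection numbers of $\X(G)$ is
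\[
(1+o(1))\,\frac{\bigl((q-2)!/2\bigr)^{q+1}}{f(q-1)|G|}.
\]
\item Up to automorphisms of $G$, the $\mathcal D_{q,k}$ are the only Schur partitions of $G$ algebraically isomorphic to the partition into conjugacy classes.
\end{enumerate}
\end{corollary}

For comparison, there are fewer than $q/2$ partitions $\mathcal D_{q,k}$. For $q=13$, Theorem~\ref{t:con} gives more than $16000$ schemes. Together with Tomiyama's results and the twist for $q=9$ in \cite[Theorem 6.1]{HKK}, it shows that $\X(\PSL(2,q))$, $q\ge4$, is determined by its intersection numbers exactly when $q\in\{4,5,7\}$. We do not obtain a classification for odd $q$.

Section~\ref{s:def} fixes notation, and Section~\ref{s:con} proves Theorem~\ref{t:con}. In Section~\ref{s:geo} we identify the points of an unknown scheme with $G$. A Fourier-analytic lemma, proved in Section~\ref{s:unc}, is used in Section~\ref{s:loc} to describe the relations at one point. In Section~\ref{s:glob} we glue these descriptions together. Section~\ref{s:end} states what remains open.

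\section{Definitions and basic facts}\label{s:def}
We follow \cite{BI,HKK}. The relations of $\X(G)$ are $R_C=\{(w,y)\mid yw^{-1}\in C\}$, where $C$ is a conjugacy class. An \emph{algebraic isomorphism} is a bijection of relations preserving the intersection numbers. A \emph{combinatorial isomorphism} is a bijection of points carrying relations to relations. The relation containing a pair is its \emph{colour}.

Let $G=\PSL(2,q)$ act on $\Omega=\mathbb P^1(\F_q)$, and let $\pi(w,y)$ be the number of points at which $w,y\in G$ agree. The \emph{type} of a pair $w\ne y$ is unipotent, split or non-split according as $\pi(w,y)=1$, $2$ or $0$. Let $B=G_\infty$, let $U$ be its Sylow $p$-subgroup, and let $T=B/U$, a cyclic group of order $m$. Each coset $s\in T\setminus\{1\}$ lies in a split class $C_s=C_{s^{-1}}$, whose relation we denote by $R_s$.

A \emph{line} is a set $gUg'$, and a \emph{Borel coset} is a set $gBg'$. The Borel cosets are the $(q+1)^2$ sets $\{w\mid wx=x'\}$, and two of them are disjoint exactly when they share $x$ or $x'$. Thus there are $2(q+1)$ maximal families of disjoint Borel cosets, which we call \emph{parallel classes}. The coset $gBg'$ is the union of the lines $gtg'$, $t\in T$. A pair of points on the lines numbered $t\ne t'$ belongs to $R_{t/t'}$.

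For even $q$, identify $T$ with $\F_q^\times$ through the eigenvalue at $\infty$, and let $K\le\F_{q^2}^\times$ have order $q+1$. The character table is as follows \cite[\S38]{D}, where $\lambda$ and $\theta$ are nontrivial characters of $T$ and $K$, taken up to inversion.
\[
\begin{array}{c|cccc}
&1&u&a\in T\setminus\{1\}&b\in K\setminus\{1\}\\
\text{class size}&1&q^2-1&q(q+1)&q(q-1)\\\hline
1&1&1&1&1\\
\St&q&0&1&-1\\
\chi_\lambda&q+1&1&\lambda(a)+\lambda(a^{-1})&0\\
\xi_\theta&q-1&-1&0&-\theta(b)-\theta(b^{-1})
\end{array}
\]
Call a triple of split classes $C_a,C_{a'},C_{a''}$ \emph{singular} if $a''=a^{\pm1}a'^{\pm1}$ for some choice of signs. The table gives
\begin{gather}
p_{uu}^u=q-2,\quad p_{uu}^a=q-1,\quad p_{uu}^b=q+1,\quad p_{bb}^u=0,\quad
p_{aa'}^{a''}=\begin{cases}2q-1&\text{if singular},\\q-1&\text{otherwise},\end{cases}\label{e:p}\\
\langle\St\,\xi_\theta,\xi_\theta\rangle=0,\qquad
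\langle\xi_{\theta_1}\xi_{\theta_2},\xi_{\theta_1\theta_2}\rangle=0\quad(\theta_1,\theta_2,\theta_1\theta_2\ne1).\label{e:k}
\end{gather}

In any scheme algebraically isomorphic to $\X(G)$, write $\chi(w,y)$ for the value of $\chi$ on the class that labels the colour of $(w,y)$. The primitive idempotents are $E_\chi=\frac{\chi(1)}{|G|}(\chi(w,y))_{w,y}$, with images $V_\chi$. The unipotent adjacency matrix $A_u$ acts on $V_1,V_\St,V_{\chi_\lambda},V_{\xi_\theta}$ as $q^2-1$, $0$, $q-1$, $-q-1$. If $\langle\chi\chi',\chi''\rangle=0$, then the corresponding Krein parameter vanishes, so pointwise products of vectors in $V_\chi$ and $V_{\chi'}$ are orthogonal to $V_{\chi''}$ \cite{CGS}.

\section{The construction of the switched schemes}\label{s:con}
In this section $q\ge7$ is any prime power.

\begin{definition}
Number the lines of a Borel coset by $T$ as above. Let $\tau$ be a permutation of $T$ preserving the subgroup of squares; for odd $m$ this is no restriction. Give the pair of lines $t\ne t'$ the colour $C_{\tau(t)/\tau(t')}$. Such a colouring is a \emph{polygon}, and the one given by the identity is \emph{standard}.

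Choose a parallel class and a polygon on each of its members. Recolour the split pairs inside each member according to its polygon, and keep all other colours of $\X(G)$. The result is a \emph{switched scheme}.
\end{definition}

Two permutations give the same polygon exactly when they differ by a map $t\mapsto ct^{\pm1}$. Hence each Borel coset carries $h$ polygons. Using one power map on all cosets $Bg$ gives the schemes of the $\mathcal D_{q,k}$.

\subsection{Algebraic isomorphism}
As in Godsil--McKay switching \cite{GM}, we conjugate by an orthogonal matrix.

\begin{proof}[Proof of Theorem~\ref{t:con}: algebraic isomorphism]
Let $Y=gBg'$ belong to the parallel class, and let $L_Y$ be the space of functions supported on $Y$ and constant on its lines. The characters $\lambda$ of $T$ form a basis of $L_Y$. Let $W_Y$ be spanned by those with $\lambda^2\ne1$. For these, $\operatorname{Ind}_B^G\lambda$ is irreducible, so the corresponding function is an eigenvector of every class sum. Thus every adjacency matrix $A$ of $\X(G)$ preserves $W_Y$ and $W_Y^\perp$.

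Let $Q$ permute the lines in each $L_Y$ by the chosen $\tau$, and fix the orthogonal complement of these spaces. The condition on squares means that $Q$ is the identity on $(\bigoplus W_Y)^\perp$. Hence
\[
Q^{-1}AQ-A=\sum_Y(Q^{-1}A_YQ-A_Y),
\]
where $A_Y$ is the compression of $A$ to $L_Y$. For a split class, $A_Y$ is the submatrix of $A$ on $Y\times Y$. For every other class it is a scalar on $L_Y$. So the matrices $Q^{-1}AQ$ are the adjacency matrices of the switched scheme.
\end{proof}

\subsection{Combinatorial non-isomorphism}
\begin{lemma}\label{l:gamma}
The group $\Gamma$ of type-preserving permutations of $G$ consists of the maps $w\mapsto\gamma w^{\pm1}\gamma'^{-1}$ with $\gamma,\gamma'\in\mathrm{P\Gamma L}(2,q)$ and $\gamma\gamma'^{-1}\in G$. It contains every combinatorial isomorphism between switched schemes.
\end{lemma}
\begin{proof}
The lines are the $q$-cliques of the unipotent graph \cite[Lemma 4.6]{HKK}. For a line $\ell$, the sum $\sum_{z\in\ell}\pi(w,z)$ is $2q$ on the Borel coset containing $\ell$ and $q-1$ elsewhere. So an element of $\Gamma$ permutes the Borel cosets, preserving disjointness. It therefore has the stated form with $\gamma,\gamma'\in\operatorname{Sym}(\Omega)$. From $\gamma G\gamma'^{-1}=G$ we see that $\gamma\gamma'^{-1}\in G$ and that $\gamma$ lies in the normalizer $\mathrm{P\Gamma L}(2,q)$ of $G$. The converse is clear. The last assertion holds because the valency of a relation determines its type.
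\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:con}: non-isomorphism]
Let $R'_s$ be the switched relation of colour $C_s$. It contains all but a fraction at most $2/(q+1)$ of $R_s$, so it determines $R_s$. Hence a parallel class yields $h^{q+1}$ distinct schemes. The count follows from $|\Gamma|=2(2,q-1)f|G|^2$.

An automorphism of a switched scheme lies in $\Gamma$, so it permutes the relations of $\X(G)$. Since it fixes $R'_s$, it fixes $R_s$. If the scheme is not $\X(G)$, some $R'_s\cap R_s$ is then a nonempty proper invariant subset of $R'_s$. So the scheme is non-Schurian, whereas $\X(G)$ is Schurian.
\end{proof}

\section{Recovering the group from the intersection numbers}\label{s:geo}
From now on $q=2^f\ge8$, and $\X'$ is a scheme on a set $X$, algebraically isomorphic to $\X(G)$. Types of pairs and the function $\pi=1+\St$ are defined on $X$ through the colours. Two points are \emph{adjacent} if they form a unipotent pair. Vanishing Krein parameters are a familiar source of local information; see for example \cite{CJ}.

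\begin{lemma}\label{l:line}
Let $\ell$ consist of two adjacent points and their $q-2$ common neighbours. Then $\ell$ is a clique. A point $w\notin\ell$ either forms split pairs with all of $\ell$, or forms one unipotent, $q/2$ non-split and $q/2-1$ split pairs with $\ell$.
\end{lemma}
\begin{proof}
Let $x,y$ be the two points. Put $\xi_1=\St-1$, so that the last row of the table also holds for trivial $\theta$. For $\theta\ne1$ let
\[
F=\sum_{\theta_1\theta_2=\theta}\xi_{\theta_1}(x,\cdot)\,\xi_{\theta_2}(y,\cdot).
\]
Orthogonality of the characters of $K$ and $p_{bb}^u=0$ give $F=(q+1)(1_\ell-q\delta_x-q\delta_y)$. On the other hand, \eqref{e:k} gives
\[
E_{\xi_\theta}F=-\xi_\theta(x,\cdot)-\xi_\theta(y,\cdot)=-q(q+1)E_{\xi_\theta}(\delta_x+\delta_y).
\]
Hence $E_{\xi_\theta}1_\ell=0$.

Fix $w$, and let $n_C$ count the $z\in\ell$ for which $(w,z)$ has colour $C$. We have shown that $n_u-(q-1)n_1+\sum_{b\ne1}n_b\theta(b)=0$ for all $\theta\ne1$. So every $n_b$ equals $c=n_u-(q-1)n_1$. If $w\in\ell$, then $c\ge0$ forces $n_u=q-1$. Otherwise $c(1+q/2)\le q$, and $c\in\{0,1\}$.
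\end{proof}

Call these cliques lines; each point is on $q+1$ of them. The \emph{block} $Y(\ell)$ consists of $\ell$ and the points forming split pairs with all of $\ell$.

\begin{lemma}
Each block $Y$ is a disjoint union of $q-1$ lines, and $Y=Y(\ell')$ for each of these lines $\ell'$.
\end{lemma}
\begin{proof}
Let $Y=Y(\ell)$ and $\Pi=(\pi(w,y))=|G|E_1+(q^2-1)E_\St$. By Lemma~\ref{l:line},
\begin{equation}\label{e:pi}
\Pi1_\ell=(q-1)1_X+(q+1)1_Y.
\end{equation}
Thus $|Y|=q(q-1)$ and $1_Y-\frac1{q+1}1_X\in V_\St$. The graph of non-split pairs has eigenvalues $q\binom q2$ on $V_1$ and $-\binom q2$ on $V_\St$. Its adjacency matrix therefore maps $1_Y$ to $\binom q2(1_X-1_Y)$, so $Y$ contains no non-split pair.

Let $D=\operatorname{diag}(1_Y)$ and $E=E_{\xi_\theta}$. By \eqref{e:k}, $EDE=E/(q+1)$, so $(q+1)DED$ is idempotent. On $Y$ this matrix is $((q-1)I-A)/q$, where $A$ is the restriction of $A_u$. Hence $(A+I)^2=q(A+I)$, and $Y$ induces a disjoint union of $q$-cliques. Pairs from different cliques are split, which gives the last assertion.
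\end{proof}

\begin{proposition}\label{p:geo}
There is a bijection $X\to G$ preserving the types of all pairs.
\end{proposition}
\begin{proof}
The blocks through $w$ correspond to the lines through $w$, so there are $(q+1)^2$ blocks. By Lemma~\ref{l:line} and \eqref{e:p}, points $w,y$ lie in $\pi(w,y)$ common blocks. Thus $LL^{\mathsf T}=\Pi$ for the point--block incidence matrix $L$.

Take distinct blocks $Y,Y'$ and any lines $\ell\subset Y$, $\ell'\subset Y'$. By \eqref{e:pi} and the symmetry of $\Pi$, we have $|Y\cap\ell'|=|Y'\cap\ell|\le1$. So $|Y\cap Y'|\in\{0,q-1\}$, and
\[
L^{\mathsf T}L=(q-1)\bigl((q-1)I+J-\Delta\bigr),
\]
where $\Delta$ is the disjointness graph of the blocks. Comparing spectra, $\Delta$ is regular of valency $2q$, with other eigenvalues $q-1$ and $-2$. It is strongly regular with the parameters of the $(q+1)\times(q+1)$ lattice graph, and it is that graph because $q+1\ne4$ \cite{S}.

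The $q+1$ blocks through a point meet pairwise, so they form the graph of a permutation. The permutations of $w\ne y$ agree in $\pi(w,y)\le2$ places. As $|X|=(q+1)q(q-1)$, we obtain a sharply $3$-transitive set, that is, a Minkowski plane of order $q$. By the theorem of Heise and Percsy \cite{H,P}, a finite Minkowski plane of even order is Miquelian. In other words, after relabelling the domain and the range, our set is $\operatorname{PGL}(2,q)=G$.
\end{proof}

We henceforth identify $X$ with $G$ in this way. Lines then have their earlier meaning, and blocks are Borel cosets.

\section{An uncertainty principle over $\F_q$}\label{s:unc}
Let $\Tr$ be the absolute trace, $\psi=(-1)^{\Tr}$, and $H_\pm=\{\alpha\in\F_q\mid\psi(\alpha)=\pm1\}$. Put $\hat\mu(\alpha)=\sum_u\mu(u)\psi(\alpha u)$. Each $\alpha\ne0$ equals $1/(\rho+\rho^{-1})$ for a unique pair $\rho^{\pm1}$, which lies in $T$ if $\alpha\in H_+$ and in $K$ if $\alpha\in H_-$. Call $\alpha$ \emph{generic} if $\rho$ generates this group, and let $\N$ be the set of the other nonzero $\alpha$. With $N=q\mp1$ we have $|\N\cap H_\pm|=(N-1-\varphi(N))/2$:
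\[
\begin{array}{c|cccccccccc}
f&3&4&5&6&7&8&9&10&11&12\\\hline
|\N\cap H_+|&0&3&0&13&0&63&39&211&55&1183\\
|\N\cap H_-|&1&0&6&8&22&0&94&112&342&128
\end{array}
\]
In this range $|\N|<3q/8$ and $|\N\cap H_-|<q/4$. For $q=16$ we have $\N=\F_4^\times$.

Consider a nonnegative function on $H_+$ or $H_-$ of the form
\begin{equation}\label{e:phi}
\phi(\alpha)=1+\sum_{\beta\notin\F_2}r_\beta\psi(\beta\alpha),\qquad\sum|r_\beta|\le k.
\end{equation}
For a character $\nu$ of $T$ or $K$ respectively, put $S(\nu)=1+\sum_{\rho\ne1}\nu(\rho)\phi(1/(\rho+\rho^{-1}))$. Then
\begin{equation}\label{e:weil}
S(1)\ge N-2k,\qquad |S(\nu)|\le2k\sqrt q\quad(\nu\ne1).
\end{equation}
To see this, write $\rho=(z+1)/z$, so that $\alpha=z^2+z$. Here $z$ runs over $\F_q\setminus\F_2$, or over the coset $\zeta+\F_q$ defined by $z^q=z+1$. Up to sign, $\psi(\beta\alpha)$ becomes a nontrivial additive character $\psi'$ of $\F_q$. Weil's estimate \cite{W,FW} bounds both $\sum_{z\ne0,1}\nu((z+1)/z)\psi'(z)$ and $\sum_{z\in\F_q}\nu((z+\zeta)^{q-1})\psi'(z)$ by $2\sqrt q$ in absolute value. For $\nu=1$ the bound is $2$.

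In this section, subspaces are over $\F_2$.

\begin{lemma}\label{l:flat}
If $f\le12$ and $f\ne4$, then $\N\cap H_+$ contains no affine subspace $A$ of size $q/8$.
\end{lemma}
\begin{proof}
For odd $f$ the table suffices.

\emph{The case $f=6$.} Here $\N\cap H_+=\F_8^\times\cup O$, where $O$ comes from the $\rho$ of order $21$. Rewriting the $21$st cyclotomic polynomial in terms of $\rho+\rho^{-1}$ shows that $O$ is the set of roots of $x^6+x+1$. So $x^8=x^3+x^2$ on $O$. As $A$ is the zero set of some $x^8+ax^4+bx^2+cx+d$, we get $|A\cap O|\le4$. Since $0\notin A$, exactly four points of $A$ lie in $\F_8$. The other four lie in $O$ and in one coset of $\F_8$. But $x^8+x=d'$ has at most three solutions in $O$.

\emph{The case $f=8$.} Let $A'=\{z\mid z^2+z\in A\}$, an affine subspace of size $64$. Let $\Tr'$ be the absolute trace of $\F_{16}$. Write $z=a+b\zeta$ with $a,b\in\F_{16}$, where $\zeta^2+\zeta=\delta\in\F_{16}$ and $\Tr'\delta=1$. For $b\ne0,1$, the order of $\rho=(z+1)/z$ is divisible by $17$, and $\rho^{17}=(c+1)/c$ with $c=(a^2+ab+\delta b^2)/(b+1)$. This generates $\F_{16}^\times$ exactly when $c^2+c\notin\F_4$, that is, when $\Tr'c=1$. So every $z\in A'$ with $b\ne0,1$ satisfies
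\[
\Tr'\Bigl(a^2\kappa(b)+\frac{\delta b^2}{b+1}\Bigr)=0,\qquad\kappa(b)=\frac{b^2+b+1}{(b+1)^2}.
\]
Let $A'$ have fibres of size $2^j\le16$ over $2^{6-j}$ values of $b$. For those $b\ne0,1$, the value $\kappa(b)$ lies in a fixed subspace of size $2^{4-j}$. As $\kappa$ is at most two-to-one, $2^{6-j}\le2^{5-j}+2$. Hence $j=4$, and some $b$ with $b^2=b+1$ occurs. This gives $\Tr'\delta=0$, a contradiction.

\emph{The cases $f=10,12$.} We use a sieve of the kind in \cite{CH}, with $\phi=4\cdot1_A$ and $k=3$. Let $l$ run over the prime divisors of $q-1$ other than $3$, namely $11,31$ or $5,7,13$. Let $I_l$ be the indicator of the $l$th powers, and put $d=1-\sum1/l$. The indicator of the generators is at least $(1-I_3)(1-\sum I_l)$. Expand this function in characters and apply \eqref{e:weil}. It follows that $A$ contains a generic element if
\[
d\,(q-7-6\sqrt q)>12\sqrt q\,\sum(1-1/l).
\]
The two sides are $723.3\ldots$ and $720.7\ldots$ for $f=10$, and $2149.7\ldots$ and $1981.6\ldots$ for $f=12$.
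\end{proof}

\begin{lemma}\label{l:unc}
Let $\mu=\sum_{i=1}^4(\delta_{a_i}-\delta_{b_i})$, with $a_i,b_i\in\F_q$ not necessarily distinct. Suppose that $\hat\mu$ vanishes at all generic elements.
\begin{enumerate}
\item We have $\sum(a_i+b_i)=0$.
\item If $q\ne16$ and $a_1+a_2=1$, then $\mu=0$.
\item If $q=16$, then $\mu$ is zero or the difference of the indicators of two cosets of $\F_4$.
\end{enumerate}
Moreover, if $e\in\F_q$ and $\Tr(\alpha e)=1$ for all generic $\alpha\in H_-$, then $e=1$.
\end{lemma}
\begin{proof}
Let $f\ge13$, and let $N=q\mp1$ have $\omega$ prime divisors. We claim that $N>14\cdot2^\omega\sqrt q$. For $f=13,\dots,19$ this holds because $\omega\le2,3,3,4,2,4,2$, respectively. For $f\ge20$ it is clear if $\omega\le6$, and otherwise $N\ge3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19^{\omega-6}>256\cdot4^\omega$.

Expand the indicator $\prod_{l\mid N}(1-I_l)$ of the generators in characters. By \eqref{e:weil}, a function \eqref{e:phi} with $k=7$ has sum at least $\frac{\varphi(N)}N(N-14\cdot2^\omega\sqrt q)>0$ over the generators. If $\hat\mu$ is not identically zero on $H_\pm$, then by Cauchy--Schwarz $\hat\mu^2$ is a positive multiple of such a function. Hence $\mu=0$. The last assertion follows by taking $\phi=1+\psi(e\alpha)$.

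Now let $f\le12$. The last assertion follows from $|\N\cap H_-|<q/4$. The support of $\hat\mu$ lies in $\N$. This gives (3), since $\F_4$ is its own annihilator in $\F_{16}$. Write $\hat\mu=8-2n$, where $n(\alpha)$ counts the ones among the eight affine Boolean functions $\Tr(\alpha a_i)$ and $1+\Tr(\alpha b_i)$. Then $n\equiv\Tr(\alpha\sum(a_i+b_i))\pmod2$, and $|\N|<q/2$ gives (1).

Let $q\ne16$. Modulo $2$ we have $\hat\mu/4\equiv\binom n2$, a Boolean function of degree at most $2$ and weight less than $3q/8$. If nonzero, such a function is the indicator of an affine subspace of size $q/4$ \cite[Chapter 15]{MS}. This subspace cannot lie in $\N\cap H_-$, so it meets $H_+$ in at least $q/8$ points, contrary to Lemma~\ref{l:flat}. Hence $\hat\mu$ takes only the values $0,\pm8$.

The support of $\hat\mu$ is now the set where the eight functions agree. If nonempty, it is an affine subspace, contained in $H_+$ when $a_1+a_2=1$. In that case no $a_i$ equals any $b_j$, so $\sum\mu(u)^2\ge8$, and Parseval's identity shows that the support has at least $q/8$ points. This again contradicts Lemma~\ref{l:flat}.
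\end{proof}

\section{The relations at one point}\label{s:loc}
Fix $w\in G$ and a split or non-split relation $R'$ of $\X'$, and put $\epsilon=1$ or $-1$ accordingly. Let $D=\{g\mid(w,wg)\in R'\}$. Let $Z$ be the union of the $r$ classes of the same type, and put $\phi=1_D-\frac1r1_Z$. The eigenvalues of $\X'$ give
\[
(A_u+I)\phi=\epsilon q\phi,\qquad\Pi\phi=0.
\]
As $\Pi=LL^{\mathsf T}$, the sum of $\phi$ over any Borel coset is zero.

Each split or non-split element of $G=\operatorname{PGL}(2,q)$ has a unique representative
\[
M(v,t)=\begin{pmatrix}t&v_1\\v_2&t+1\end{pmatrix},\qquad v\in\F_q^2,\ t\in\F_q,
\]
and it lies in $Z$ exactly when $\psi(v_1v_2)=\epsilon$. The matrices with a given $v$ form a \emph{fibre}. Extend $\phi$ by zero to the singular matrices $M(v,t)$. With $[v,v']=v_1v_2'+v_2v_1'$, we have
\[
\operatorname{tr}\bigl(M(v',t')\operatorname{adj}M(v,t)\bigr)=t+t'+[v,v'].
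\]
The elements $M'\in G$ with $\operatorname{tr}(M'\operatorname{adj}M)=0$ are $M$ and its neighbours if $M$ is invertible, and they form a Borel coset if $M$ has rank one. Hence $\sum_{v'}\phi(v',t+[v,v'])=\epsilon q\phi(v,t)$ for all $(v,t)$. So $\phi_\alpha(v)=\sum_t\phi(v,t)\psi(\alpha t)$ is a solution $\eta$ of
\begin{equation}\label{e:sys}
\sum_{v'}\psi(\alpha[v,v'])\eta(v')=\epsilon q\,\eta(v),\qquad\psi(v_1v_2)\eta(v)=\epsilon\eta(v).
\end{equation}
For $\alpha=0$ this gives $\phi_0=0$. Thus \emph{$D$ has exactly two elements in each fibre that meets $Z$.}

For $\alpha\ne0$, put $\tilde\eta(s_1,s_2)=\sum_{v_2}\eta(s_1,v_2)\psi(\alpha s_2v_2)$. This is the partial Fourier transform familiar from the Weil representation. It turns \eqref{e:sys} into
\begin{equation}\label{e:dih}
\tilde\eta(s_2,s_1)=\epsilon\tilde\eta(s_1,s_2)=\tilde\eta(s_1,s_2+s_1/\alpha).
\end{equation}
The product of these two involutions of $\F_q^2$ has eigenvalues $\rho^{\pm1}$, where $\alpha=1/(\rho+\rho^{-1})$.

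\begin{lemma}\label{l:dim}
Let $\alpha$ be generic. For $\epsilon=1$, the solution space of \eqref{e:sys} has dimension $q+1$ if $\alpha\in H_+$ and $q$ if $\alpha\in H_-$. For $\epsilon=-1$, the dimensions are $1$ and $0$.
\end{lemma}
\begin{proof}
The involutions generate a dihedral group of order $2(q\mp1)$ preserving $s_1^2+s_1s_2/\alpha+s_2^2$. Its rotations act freely on nonzero vectors. So its orbits are $\{0\}$, the $q-1$ nonzero level sets of the form, and, if $\alpha\in H_+$, the nonzero isotropic vectors. The last orbit is regular, while every other vector is fixed by a reflection.
\end{proof}

The next statement is closely related to Brown's theorem on ovoids with a conic section \cite{B}. We prove it directly.

\begin{proposition}\label{p:ns}
The non-split relations of $\X'$ are those of $\X(G)$.
\end{proposition}
\begin{proof}
Let $\epsilon=-1$, and let $D$ meet the fibre $v$ at $t_1,t_2$. For $\alpha\ne0$ we have $\phi_\alpha(v)=\psi(\alpha t_1)+\psi(\alpha t_2)$. This vanishes for generic $\alpha\in H_-$, so $t_1+t_2=1$ by Lemma~\ref{l:unc}.

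Fix a non-split class, meeting the fibre $v$ at $t_v,t_v+1$, and put $u_v=t_1+t_v$. The discussion above also applies to $\X(G)$, so $\psi(\alpha t_v)$ spans the solutions for generic $\alpha\in H_+$. Thus the Fourier transform of $\delta_{u_v}+\delta_{u_v+1}$ at generic elements is independent of $v$. By Lemma~\ref{l:unc}, so is the set $\{u_v,u_v+1\}$. Hence the determinant $t^2+t+v_1v_2$ is constant on $D$, and $D$ is a conjugacy class.

It follows that, for a non-split class $C$, all edges of $R_C$ at any vertex have one colour in $\X'$. The graph $R_C$ is connected, so it is a relation of $\X'$.
\end{proof}

For distinct $x,x'\in\Omega$, let $t_{xx'}(s)\in\operatorname{SL}(2,q)$ have eigenvalue $s$ on $x$ and $s^{-1}$ on $x'$.

\begin{proposition}\label{p:add}
Let $R'$ be split and $s\in T\setminus\{1\}$. There are real functions $F,F'$ on $\Omega$ such that $1_D(t_{xx'}(s))=F(x)+F'(x')$ whenever $x\ne x'$.
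\end{proposition}
\begin{proof}
Let $P_{xx'}$ be the idempotent matrix with image $x$ and kernel $x'$. The fibres meeting $Z$ are the sets $P_{xx'}+\F_qI$, and $P_{x'x}=P_{xx'}+I$. The matrix $P_{xx'}+uI$ represents $t_{xx'}(s)$ when $s^2=(u+1)/u$. Put $\mu_{xx'}(u)=1_D(P_{xx'}+uI)$. This is the indicator of a pair, whose sum we denote by $e_{xx'}=e_{x'x}\ne0$. We must show that the array $(\mu_{xx'})_{x\ne x'}$ is \emph{additive}, that is, a function of the row plus a function of the column.

\medskip\noindent\textbf{Step 1: Generic frequencies.}
For fixed $x$, the $P_{xx'}$ form an affine line on which $\operatorname{tr}(M'\operatorname{adj}M)=0$. It has the form $\{M(v,t_0+[v_0,v])\mid v\in\Lambda\}$ for an affine line $\Lambda\ni v_0$ of $\F_q^2$. Let $\eta_x(v)=\psi(\alpha(t_0+[v_0,v]))$ on $\Lambda$, and $\eta_x=0$ elsewhere. Summing over $\Lambda$ shows that $\eta_x$ solves \eqref{e:sys} for every $\alpha\ne0$.

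If $P_{xx'}=M(v,t)$, then $\sum_yc_y\eta_y(v)=\psi(\alpha t)(c_x+\psi(\alpha)c_{x'})$. So the $\eta_x$ span a space of dimension $q+1$ for $\alpha\in H_+$ and $q$ for $\alpha\in H_-$. Also $\phi_\alpha(v)=\psi(\alpha t)\bigl(\hat\mu_{xx'}(\alpha)+(1+\psi(\alpha))/r\bigr)$. Lemma~\ref{l:dim} now gives numbers $c_x=c_x(\alpha)$ with
\begin{equation}\label{e:gen}
\hat\mu_{xx'}(\alpha)=c_x+\psi(\alpha)c_{x'}\qquad(\alpha\text{ generic}).
\end{equation}
A \emph{rectangle} has rows $x,y$ and columns $x',y'$, all distinct. Its \emph{defect} is $\mu_{xx'}+\mu_{yy'}-\mu_{xy'}-\mu_{yx'}$. By \eqref{e:gen}, Lemma~\ref{l:unc} applies to every defect. Moreover $\hat\mu_{xy}+\hat\mu_{yz}+\hat\mu_{zx}$ vanishes at generic $\alpha\in H_-$. Since $\hat\mu_{xy}(\alpha)/2\equiv1+\Tr(\alpha e_{xy})\pmod2$, the last assertion of that lemma gives
\begin{equation}\label{e:tri}
e_{xy}+e_{yz}+e_{zx}=1.
\end{equation}

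\medskip\noindent\textbf{Step 2: For $q=16$ all defects vanish.}
Suppose that a rectangle has nonzero defect. By Lemma~\ref{l:unc}(3), its four values of $e$ lie in $\F_4$. If some other value did not, \eqref{e:tri} would give a further row $z$ with $e_{zx'}\notin\F_4$. The rectangles with the same columns and rows $x,z$ and $z,y$ would then have zero defect, and these defects add up to the original one.

Thus each $\mu_{xx'}$ is supported in a single coset $C_{xx'}=C_{x'x}$ of $\F_4$. By Lemma~\ref{l:unc}(3), the four cosets of any rectangle are equal in pairs. The nonzero defect has a nonzero Fourier coefficient at some $\alpha\in\F_4\setminus\F_2$. For this $\alpha$ the signs $\psi(\alpha C_{xx'})$ have product $1$ on every $4$-cycle, so $\hat\mu_{xx'}(\alpha)=\pm2\varepsilon_x\varepsilon_{x'}$ for suitable signs $\varepsilon_x$ and one overall sign.

Let $A$ be the smaller level set of $\varepsilon$, so $2\le|A|\le8$. Subtracting a combination of the $\eta_x$ from $\phi_\alpha$ and rescaling, we obtain a solution $\eta$ of \eqref{e:sys} which is $\pm1$ at $\binom{|A|}2$ points and zero elsewhere. By \eqref{e:sys}, this number is even and at least $16$, so it is $28$. Hence $\sum\tilde\eta^2=16\cdot28$. But $\rho$ has order $5$, so \eqref{e:dih} gives $\tilde\eta(0,0)^2\equiv448\equiv3\pmod5$. This is impossible.

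\medskip\noindent\textbf{Step 3: Additivity.}
For fixed $z$, two of the $q$ nonzero elements $e_{xz}$ coincide. By \eqref{e:tri}, $e_{x_1x_2}=1$ for some $x_1,x_2$. By Lemma~\ref{l:unc}(2) or Step 2, every rectangle containing the entry $(x_1,x_2)$ has zero defect. So the array is additive after deleting row $x_2$ and column $x_1$. The same holds with $x_1,x_2$ interchanged. These two subarrays cover all entries. On their common part the decomposition is unique up to moving a constant from rows to columns, so the two decompositions can be glued.
\end{proof}

\section{Proof of the classification}\label{s:glob}
\subsection{Tiles}
Fix $s\in T\setminus\{1\}$. Each pair in $R_s$ is uniquely of the form $(w,y)$ with $y=wt_{xx'}(s)$, and then $w=yt_{x'x}(s)$. Let $U_x$ be the Sylow $2$-subgroup fixing $x$. The line $yU_x$ depends only on $\ell=wU_x$, and we denote it by $\ell s$. The $q^2$ unordered pairs between $\ell$ and $\ell s$ form an \emph{$s$-tile}. Thus any two lines of a Borel coset span a tile. The pair $\{w,y\}$ lies in exactly two tiles, spanned by $(wU_x,yU_x)$ and $(yU_{x'},wU_{x'})$.

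The next proof is a cohomology vanishing argument in the manner of Garland \cite{Ga}.

\begin{lemma}\label{l:tile}
For each split relation $R'$ of $\X'$ there is a real function $n$ on the $s$-tiles such that $1_{R'}(w,y)=n(\beta)+n(\beta')$ whenever $\{w,y\}$ lies in the two $s$-tiles $\beta,\beta'$.
\end{lemma}
\begin{proof}
Regard $(w,x)$ as the flag formed by $w$ and $wU_x$. Proposition~\ref{p:add} gives functions $F,F'$ on flags with $1_{R'}(w,y)=F(w,x)+F'(w,x')$. As $R'$ is symmetric,
\begin{equation}\label{e:coc}
F(w,x)-F(y,x')=F'(y,x)-F'(w,x')\qquad(y=wt_{xx'}(s)).
\end{equation}
This system has two obvious kinds of solutions. In the first, $F=-F'$ depends only on $w$. In the second, $F(w,x)=F'(y,x)$ depends only on the tile $(wU_x,yU_x)$. It suffices to show that the space $\mathcal H$ of solutions orthogonal to both kinds is zero.

Write $F[w]$ and $F[\ell]$ for the sums of $F$ over the flags at $w$ and on $\ell$. For $(F,F')\in\mathcal H$ we have $F[w]=F'[w]$ and $F[\ell]=-F'[\ell s]$. Let $\Phi_s$ be the adjacency matrix of the $q$-regular graph joining $(w,x)$ to the flags $(wt_{xx'}(s),x')$, and put
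\[
Q_s(F)=\langle(qI-\Phi_s)F,F\rangle+\sum_wF[w]^2+\sum_\ell F[\ell]^2.
\]
The product of the two sides of \eqref{e:coc}, summed over $(w,x,x')$, is
\[
2\Bigl(\sum_\ell F[\ell]F'[\ell s]-\sum_wF[w]F'[w]+\langle F,F'\rangle\Bigr).
\]
It is also the sum of the squares of either side. Hence
\begin{equation}\label{e:Q}
Q_s(F)=Q_{1/s}(F')=\langle F,F'\rangle.
\end{equation}

The group $G\times G$ acts on flags by $(g,g')(w,x)=(gwg'^{-1},g'x)$, and $\mathcal H$ is a module defined over $\mathbb Q$. So it suffices to exclude one character $\chi\otimes\chi'$ from each Galois class. By \eqref{e:Q} and Cauchy--Schwarz, this follows if $Q_s\ge\kappa\|\cdot\|^2$ and $Q_{1/s}\ge\kappa'\|\cdot\|^2$ on its isotypic component, with $\kappa,\kappa'>0$ and $\kappa\kappa'>1$.

Let $W$ be spanned by the functions on flags that depend only on the point or only on the line. The incidence graph is connected, so $\dim W^\perp=(q^2-1)^2-|G|+1$. The restrictions of $\St,\chi_\lambda,\xi_\theta$ to $B$ are its irreducible character of degree $q-1$ plus $1$, $\lambda+\lambda^{-1}$, $0$, respectively. Hence, for distinct nontrivial $\chi,\chi'$, the character $\chi\otimes\chi'$ occurs once on flags and does not occur on points or on lines. Since $\sum_{\chi\ne1}\chi(1)=q^2-1$, these constituents fill $W^\perp$. All other isotypic components lie in $W$.

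The squared singular values of the point--line incidence matrix are the eigenvalues $\nu=q(q+1),2q,q+1,0$ of $A_u+(q+1)I$. The Gram matrix of the point and line indicators in $W$ therefore has its eigenvalues among $q+\frac12\pm\sqrt{\nu+1/4}$. So on $W$ we may take $\kappa=\kappa'=q+\frac12-\sqrt{2q+1/4}>1$.

Now let $\chi\ne\chi'$ be nontrivial. Write $\chi[c]$ for the value of $\chi$ on nonidentity elements of trace $c$, and let $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The stabilizer of $(1,\infty)$ is the diagonal copy of $B$. It is transitive on the neighbours of this flag, one of which is its image under $(t_{\infty0}(s)j,j)$. So $\Phi_s$ acts on $\chi\otimes\chi'$ as the scalar
\[
\frac q{|B|}\sum_{b\in B}\chi(t_{\infty0}(s)jb)\,\chi'(jb)=\sum_{c\in\F_q}\chi[c]\chi'[sc].
\]
The sum $\sum_c\chi[c]^2$ is $q-1$, $q-2$, $q$ for $\St,\chi_\lambda,\xi_\theta$. If one character is some $\chi_\lambda$, the scalar is at most $\sqrt{q(q-2)}<q-1$. For $\St$ and $\xi_\theta$ only $q/2$ terms are nonzero, and it is at most $q/\sqrt2<q-1$. In both cases we may take $\kappa,\kappa'>1$.

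If both characters are of the form $\xi_\theta$, we may take $\kappa=\frac12\sum_c(\chi[c]-\chi'[sc])^2$, and similarly $\kappa'$. There are $q/2$ values $c\ne0$ with $\Tr(1/c)\ne\Tr(1/(sc))$. For these, one of $\chi[c],\chi'[sc]$ is zero and the other is a nonzero algebraic integer. The arithmetic--geometric mean inequality gives $\kappa\kappa'\ge(q/4)^2|\gamma|^{4/q}$, where $\gamma$ is the product of these integers for $s$ and $1/s$. Some Galois conjugate has $|\gamma|\ge1$, and then $\kappa\kappa'\ge4$.
\end{proof}

\begin{lemma}\label{l:exc}
There are a split colour $\sigma(s)$ and a set of pairwise disjoint \emph{exceptional} $s$-tiles with the following properties.
\begin{enumerate}
\item Each exceptional tile is monochromatic in $\X'$, of a colour other than $\sigma(s)$. All remaining pairs of $R_s$ have colour $\sigma(s)$.
\item A fraction at most $1/(q+1)$ of the $s$-tiles is exceptional. Each $s$-tile meets at most $q$ other exceptional tiles, each in one pair.
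\end{enumerate}
\end{lemma}
\begin{proof}
Call $\ell\sqrt s$ the middle line of the tile $(\ell,\ell s)$. The tiles with middle lines $zU_x$ and $zU_{x'}$ share the pair $\{zt_{xx'}(\sqrt s)^{\pm1}\}$, and every pair of $R_s$ arises once in this way. Apply Lemma~\ref{l:tile} to all split colours. We obtain vectors $n(\beta)$, indexed by colours, such that $n(\beta)+n(\beta')$ is the unit vector $\mathbf e_c$ when $\beta,\beta'$ share a pair of colour $c$.

Consider the $q+1$ tiles whose middle lines contain $z$. Their vectors have coordinate sum $\frac12$. In each coordinate all pairwise sums are $0$ or $1$. So the entries in that coordinate are all $0$ except possibly one $1$, or all $\frac12$ except possibly one $-\frac12$. Some coordinate $\sigma$ is of the second kind. It is the only one, since otherwise the sum of two suitable vectors would have two entries $1$. Hence all the vectors equal $\frac12\mathbf e_\sigma$, except possibly one equal to $\mathbf e_c-\frac12\mathbf e_\sigma$ with $c\ne\sigma$.

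Any one of the vectors determines $\sigma$, so by connectivity $\sigma$ is independent of $z$. Call $\beta$ exceptional if $n(\beta)\ne\frac12\mathbf e_\sigma$. The middle lines of the exceptional tiles are pairwise disjoint, and all assertions follow.
\end{proof}

Give each non-exceptional $s$-tile the colour $\sigma(s)$, and each exceptional tile the colour of its pairs. Then all but at most $q$ pairs of any tile have the colour of the tile. More than half of $R_s$ has colour $\sigma(s)$, and all split relations have equal size. So $\sigma$ is a permutation of the split classes.

\subsection{Polygons}
\begin{lemma}\label{l:poly}
The colours of the tiles in any Borel coset $Y$ form a polygon. Moreover $\sigma(s)=C_{s^k}$ for some unit $k$ modulo $m$.
\end{lemma}
\begin{proof}
Let the lines $\ell_1,\ell_2\subset Y$ span a tile of colour $c$, and fix split colours $a_1,a_2$. Let $d$ be the number of other lines $\ell\subset Y$ whose tile with $\ell_i$ has colour $a_i$ for $i=1,2$. Let $n_i(z)$ count the $w\in\ell_i$ such that $(w,z)$ has colour $a_i$, and put $\Sigma=\sum_{z\in G}n_1(z)n_2(z)$. By \eqref{e:p}, $\Sigma\le q^2(2q-1)$. If $(a_1,a_2,c)$ is not singular, then $\Sigma\le q^2(q-1)+q\cdot q=q^3$.

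Since $n_1n_2\ge qn_1+qn_2-q^2$, each of the $d$ lines contributes at least $q^3-2q^2$ to $\Sigma$. Now let $z\notin Y$ and $\sigma(s)=a_1$. The trace of $zw^{-1}$ takes every value once as $w$ runs over $\ell_1$, so $(w,z)\in R_s$ for one $w$. If $n_1(z)=0$, this pair lies in an exceptional tile of another Borel coset through $w$. That coset meets $\ell_1$ only in $w$, and each of its lines meets $Y$ once. So the tile accounts for $q-1$ points $z\notin Y$, and it meets one of the two tiles $(\ell_1,\ell_1s^{\pm1})$. By Lemma~\ref{l:exc}, $n_1$ vanishes at no more than $2q(q-1)$ of the $q^2(q-1)$ points outside $Y$. The same holds for $n_2$. Therefore
\[
\Sigma\ge d(q^3-2q^2)+q(q-1)(q-4).
\]
For $q\ge8$ this forces $d\le1$, and $d=0$ for non-singular triples.

For given $c$ there are $m-2$ singular triples $(a_1,a_2,c)$, and there are $m-2$ lines $\ell$. So $d=1$ for every singular triple. The tile colours thus form an association scheme with the intersection numbers of the distance scheme of the $m$-cycle. The colour of a generator of $T$ is then a connected graph of valency $2$ whose distances determine the other colours. This is a polygon.

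Given $s,s',ss'\ne1$, Lemma~\ref{l:exc}(2) provides a line $\ell$ such that no tile among $\ell,\ell s,\ell ss'$ is exceptional. So $\sigma$ preserves singular triples. Let $g$ generate $T$, and let $\sigma(g)=C_{g^k}$. Induction and the injectivity of $\sigma$ give $\sigma(g^i)=C_{g^{ki}}$ for $i\le(m-1)/2$. As $\sigma$ is onto, $k$ is a unit.
\end{proof}

A permutation $\tau$ of $\mathbb Z_m$ \emph{joins} $i\ne j$ if $\tau i-\tau j=\pm(i-j)$. The maps $i\mapsto\pm i+c$ are called \emph{dihedral}.

\begin{lemma}\label{l:two}
Let $m=7$, or let $m\ge15$ be odd. If every pair in $\mathbb Z_m$ is joined by $\tau$ or by $\tau'$, then one of them is dihedral.
\end{lemma}
\begin{proof}
Place $i$ in the cell $(\tau i-i,\tau i+i)$ of a square array. Then $\tau$ joins the pairs lying in a common row or column. Call the rows and columns $\tau$-cliques. Pairwise joined points lie in one clique, a point outside a clique is joined to at most one of its points, and two unjoined points have at most two common neighbours. Composing $\tau$ with a dihedral map, we can make any nonempty clique its set of fixed points.

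Let $A$ be a largest clique of either permutation, say of $\tau$, and put $k=|A|$. Then $4(k-1)\ge m-1$. Suppose that neither permutation is dihedral, so that $k\le m-2$. Each point outside $A$ is joined by $\tau'$ to at least $k-1$ points of $A$.

Let $k\ge5$. Any two points outside $A$ have at least $k-2\ge3$ common $\tau'$-neighbours in $A$. So one $\tau'$-clique contains all points outside $A$ and at least $k-2$ points of $A$. Hence $k=m-2$, and we may assume that $\tau=(i\,i')$ and $\tau'=(j\,j')$ are disjoint transpositions. Choose the notation so that $2j\ne i+i'$ and $2i\ne j+j'$. Then neither permutation joins $i$ and $j$. There remain the cases $m=7$ and $k=4,3$.

Let $k=4$, and consider adjacency for $\tau'$. Some point of $A$ is joined to all three outside points, so two of these, $i$ and $i'$, are joined. Their clique is $\{i,i',a_1,a_2\}$ with $a_1,a_2\in A$, and we make it the fixed set of $\tau'$. Each of $i,i'$ is joined to a different one of the remaining points $a_3,a_4\in A$. The third outside point $i''$ is joined to $a_3,a_4$ and one of $a_1,a_2$. Thus $a_3,a_4,i''$ lie in distinct columns, and hence in one row. So $\tau'$ acts on these three points as a nonzero translation, which is impossible in $\mathbb Z_7$.

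Let $k=3$. One permutation, say $\tau$, joins at least $11$ of the $21$ pairs, so its rows or its columns have sizes $3,3,1$. We may assume that it fixes three points and translates three others. After an affine change of variable, $\tau=(0\,1\,2\,3)$. Then $\tau'$ must join $03,06,36,34$ and $05$. Making $\{0,3,6\}$ its fixed set gives $\tau'(4)=2=\tau'(5)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Propositions~\ref{p:geo} and~\ref{p:ns}, only the split relations of $\X'$ can differ from those of $\X(G)$. Rename the split colours by $\sigma^{-1}$. By Lemma~\ref{l:poly} this takes polygons to polygons. A tile is now exceptional exactly when its colour is not the standard one.

Two intersecting Borel cosets meet in a set $\{wt_{xx'}(s)\mid s\in T\}$, which contains one point of each of their lines. Each pair in this set lies in a tile of either coset, and these two tiles are not both exceptional. By Lemma~\ref{l:two}, one of the two polygons is standard. So the Borel cosets with non-standard polygons are pairwise disjoint and lie in one parallel class. By Lemma~\ref{l:exc}(1), $\X'$ is the corresponding switched scheme.
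\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(1) By Theorem~\ref{t:main} and Lemma~\ref{l:gamma}, we must count the orbits of $\Gamma$ on switched schemes. Apart from the negligibly many with at most one non-standard polygon, each scheme determines its parallel class, and $\Gamma$ is transitive on parallel classes. In the stabilizer of $\{gB\mid g\in G\}$, right multiplication by $U$ fixes all polygons. The quotient by this subgroup has order $f(q-1)|G|$.

A nonidentity element of the quotient either moves a coset or rotates the lines of every coset. In the first case it fixes at most $h^q$ of the $h^{q+1}$ choices. In the second it fixes a proportion at most $(4/(m-1))^{q+1}$, because a polygon has $2m$ symmetries and a nontrivial class of $\mathfrak S_m$ has at least $\binom m2$ elements. Burnside's lemma gives the formula.

(2) Let $\iota$ map the Cayley scheme of such a partition onto a switched scheme. It carries the right translations to a regular subgroup $H\cong G$ of $\Gamma$. As $H$ is perfect, $H\le G\times G$. The graph of an automorphism of $G$ is not regular, since up to an inner automorphism it fixes $\operatorname{SL}(2,2)$ pointwise. So $H$ is one of the two factors. Composing $\iota$ with an element of $\Gamma$, we may assume that $H$ is the group of right translations and that $\iota(1)=1$. Then $\iota\in\operatorname{Aut}(G)$.

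The cosets with non-standard polygons, if any, are now all the right cosets of one Borel subgroup, which we may take to be $B$. The polygon on $B$ is $T$-invariant, so it comes from a power map. This gives some $\mathcal D_{q,k}$.
\end{proof}

\section{Summary and future questions}\label{s:end}
In characteristic $2$, switching in Borel cosets accounts for every scheme with the intersection numbers of $\X(\PSL(2,q))$. For odd $q$ our proof does not apply, because the Krein parameters in \eqref{e:k} no longer vanish. The statement itself fails for $q=9$, where $h=1$ although a twist exists \cite[Theorem 6.1]{HKK}.

\begin{question}
Does Theorem~\ref{t:main} hold for every odd prime power $q\ge11$?
\end{question}

\end{document}
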